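\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Divisibility of lattice points on spheres beyond the Weyl bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the coordinates of the integer points on the sphere of radius $\sqrt n$ have level of distribution $n^{1/14-\eps}$. The Weyl bound for quadratic twists, even with no loss in the level, would give only $n^{1/18-\eps}$. It follows that every large $n\equiv3\pmod 8$ is the sum of two squares and the square of an integer with at most $8$ prime factors, and is also the sum of three squares of $n^{10/21+\eps}$-smooth integers. The main new tool is a bound for Fourier coefficients of weight $3/2$ on average over the levels $4d^2$.
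\end{abstract}
\maketitle

\section{Introduction}

\subsection{Level of distribution}
Call $n$ \emph{admissible} if $n\not\equiv0,4,7\pmod 8$, and let $r_3(n)$ be the number of $x\in\Z^3$ with $|x|^2=n$. By Siegel's theorem, $r_3(n)=n^{1/2+o(1)}$ for admissible $n$. Given a triple $\bd=(d_1,d_2,d_3)$ of odd square-free integers, let $r_3(n;\bd)$ count those $x$ with $d_i\mid x_i$ for each $i$. Let $\mu_p$ be the probability measure on $\{x\in\Z_p^3:|x|^2=n\}$ obtained by counting solutions modulo high powers of $p$, and put
\[
g(\bd)=\prod_p\mu_p\big(\{x: x_i\in d_i\Z_p \text{ for } i=1,2,3\}\big).
\]
We prove the following estimate of Bombieri--Vinogradov type.

\begin{theorem}\label{thm:level}
Let $n$ be admissible, let $q$ be an odd square-free divisor of $n$, and let $1\le D\le n^{1/14}$. Then
\begin{equation}\label{eq:level}
\sum_{\substack{d\le D\\(d,2n)=1}}\mu^2(d)\sum_{[d_1,d_2,d_3]=qd}\big|r_3(n;\bd)-g(\bd)r_3(n)\big|\ll_\eps q\,n^{27/56+\eps}D^{1/4}.
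\end{equation}
\end{theorem}

Remark. For $D=n^{1/14-\delta}$ the right hand side is $qn^{1/2-\delta/4+\eps}$. We do not assume that $n$ is square-free. The parameter $q$ is included so that the primes dividing $n$ can be sieved out.

For fixed $\bd$, the asymptotic formula for $r_3(n;\bd)$ goes back to Iwaniec \cite{Iw}, Duke \cite{Du}, and Duke and Schulze-Pillot \cite{DSP}. The dependence on $\bd$ was studied by Blomer \cite{Bl}, Blomer and Br\"udern \cite{BB}, and Waibel \cite{Wa}, who bound each term of \eqref{eq:level} separately. Our proof makes essential use of the sum over $d$.

\subsection{Applications to sums of three squares}
One expects that in $n=x_1^2+x_2^2+x_3^2$ a coordinate can be taken to be prime when $n$ is large and admissible. One also expects that all three coordinates can be taken to be $n^\eps$-smooth, that is, free of prime factors exceeding $n^\eps$. We do not reach either conjecture, but Theorem \ref{thm:level} gives the following approximations.

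\begin{theorem}\label{thm:P8}
Every large admissible $n$ has at least $n^{1/2-o(1)}$ representations $n=x_1^2+x_2^2+x_3^2$ in which $x_3\neq0$ has at most $8$ odd prime factors, counted with multiplicity.
\end{theorem}

If $n\equiv3\pmod8$ then $x_3$ is odd, so it has at most $8$ prime factors in all. Earlier work \cite{BB,Cai,Wa} treats the three coordinates together. Waibel's bound of $72$ prime factors for $x_1x_2x_3$ gives $24$ for the best coordinate.

\begin{theorem}\label{thm:smooth}
For each $\eps>0$, every large admissible $n$ is the sum of three squares of positive $n^{10/21+\eps}$-smooth integers.
\end{theorem}

Here $\frac{10}{21}=\frac12-\frac1{42}$. Blomer, Br\"udern and Dietmann \cite{BBD} obtained $\frac12-\frac1{148}$, and this was slightly improved in \cite{Wa}.

\subsection{Fourier coefficients on average over square levels}
For $4\mid N$, let $S(N)$ be the space of cusp forms of weight $3/2$ on $\Gamma_0(N)$ with trivial character. We use the norm $\|f\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}y^{3/2}|f|^2\,\frac{dx\,dy}{y^2}$. Write $f(z)=\sum a_f(n)e(nz)$ and set
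\[
\Delta(N;n)=n^{-1/2}\sum_f|a_f(n)|^2,
\]
where $f$ runs over an orthonormal basis. Let $n^\flat$ be the square-free integer for which $n/n^\flat$ is a square.

\begin{theorem}\label{thm:mean}
Suppose that $P$ is large, $1\le D\le P$, $n\le P^{14}$ and $n^\flat\ge P^2$. For any odd $q\mid n$,
\[
\sum_{\substack{d\le D\\(d,2n)=1}}\mu^2(d)\,d^2\,\Delta(4q^2d^2;n)\ll_\eps P^{13/2+\eps}D^{1/2}.
\]
\end{theorem}

To obtain level $D$ in \eqref{eq:level}, this sum must be smaller than $n^{1/2}$ by a power of $n$. By Waldspurger's formula, $\Delta(N;n)$ is essentially an average of central values of quadratic twists. A bound with the Weyl exponent of Conrey and Iwaniec \cite{CI} and no loss in $N$ would read $\Delta(N;n)\ll n^{1/3+\eps}$, which allows $D<n^{1/18-\eps}$. At $D=P=n^{1/14}$, Theorem \ref{thm:mean} says that $\Delta(4d^2;n)\ll n^{2/7+\eps}$ on average.

The proof begins with the method of Iwaniec \cite{Iw}. We view a form of level $4d^2$ as an oldform of level $4Q$, where $Q=pd^2$, so that the moduli of the resulting Sali\'e sums are multiples of $Q$. Roughly, this leads to
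\[
\sum_{Q}\ \sum_{ab\asymp n/Q}\Big(\frac{n}{Qab}\Big)e\Big(\frac{n\overline{Qa}}{b}\Big).
\]
We apply Cauchy's inequality with both $p$ and $d$ inside the square, after which $a$ and $b$ are smooth variables. Iwaniec uses Weil's bound at this stage. We use the Kuznetsov formula instead, in the manner of Deshouillers and Iwaniec \cite{DI}. The numerator is now about $n(Q'-Q)$, which is far larger than the level. We move the factor $Q'-Q$ onto the dual variable, where the spectral large sieve absorbs it at no cost, and bound the $n$th Fourier coefficient in mean square over the spectrum. This last device is familiar from \cite{DFI,To}.

\subsection{Outline and notation}
Section \ref{sec:theta} deduces Theorem \ref{thm:level} from Theorem \ref{thm:mean}, which is proved in Sections \ref{sec:initial}--\ref{sec:bilinear}. The applications are in Section \ref{sec:sieve}.

We write $x\sim X$ for $X\le x<2X$, and dyadic parameters are powers of two that are at least $1$. A bar denotes the inverse modulo the denominator. The value of $\eps$ may change from line to line.

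\section{Theta series}\label{sec:theta}

\subsection{Sublattices of $\Z^3$}
For a lattice $\Lambda\subset\Z^3$ of finite index, let $\theta_\Lambda(z)=\sum_{x\in\Lambda}e(|x|^2z)$. Let $\Theta_\Lambda$ be $\theta_\Lambda$ minus its weighted average over the genus of $\Lambda$, and denote its Fourier coefficients by $a_\Lambda(n)$. Since $\Z^3$ is alone in its genus, Siegel's mass formula gives
\begin{equation}\label{eq:siegel}
a_\Lambda(n)=\#\{x\in\Lambda:|x|^2=n\}-r_3(n)\prod_p\mu_p(\Lambda_p).
\end{equation}

Let $d$ be odd and square-free. We say that $\Lambda$ has \emph{modulus} $d$ if $d\Z^3\subset\Lambda$ and, for each $p\mid d$, the image of $\Lambda$ in $\mathbb F_p^3$ is a nondegenerate plane or line. Then $\Theta_\Lambda\in S(4d^2)$. Any lattice in the genus of $\Lambda$ sits in the same way inside a lattice in the genus of $\Z^3$, so it too is isometric to a lattice of modulus $d$.

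At each odd prime $\Lambda$ has a Jordan component of rank at least two, and $\Lambda_2=\Z_2^3$. Hence its genus is a single spinor genus \cite[92:5, 93:20, 102:9]{OM}. By Schulze-Pillot \cite{SP}, $\Theta_\Lambda$ therefore lies in the orthogonal complement of the unary theta series. This complement has an orthonormal basis of eigenforms of the operators $T(p^2)$, $p\nmid 2d$. Their Shimura lifts are cusp forms of weight two, so the eigenvalues are at most $2p^{1/2}$ in absolute value (see \cite{Sh,DSP}).

Suppose that $(h,2d)=1$ and that $p^2\nmid n_1$ for all $p\mid h$. The Hecke recursion gives $a_f(n_1h^2)\ll h^{1/2+\eps}|a_f(n_1)|$ for each basis element. By Cauchy's inequality,
\begin{equation}\label{eq:hecke}
a_\Lambda(n_1h^2)\ll(n_1h^2)^{1/4+\eps}\,\|\Theta_\Lambda\|\,\Delta(4d^2;n_1)^{1/2}.
\end{equation}

\subsection{The Petersson norm}
Norms of theta series are bounded in \cite{Bl,Wa} by expanding at the cusps. We follow that approach, starting with a count of vectors in the dual lattice $\Lambda^*$.

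\begin{lemma}\label{lem:dual}
If $\Lambda$ has modulus $d$ and index $I$, then
\[
\sum_{k>0}\#\{x\in\Lambda^*:|x|^2=k\}^2\,k^{-1/2}e^{-k}\ll I^2d^{-1+\eps}.
\]
\end{lemma}

\begin{proof}
Write $d=d_+d_-$, where the image of $\Lambda$ is a plane for $p\mid d_+$ and a line for $p\mid d_-$. Then $I=d_+d_-^2$. The lattice $M=d\Lambda^*\subset\Z^3$ has index $d_+^2d_-$, and modulo each $p\mid d_+$ it is a nondegenerate line. Consider its nonzero vectors of length at most $\rho d$, where $\rho\ge1/d$.

The value of $|x|^2$ determines $x$ modulo $d_+$ up to $2^{\omega(d_+)}$ choices. This leaves $O((1+\rho)d_-d^\eps)$ choices for $x_1$. By the divisor bound, each value of $|x|^2$ is therefore taken $O((1+\rho)^2d_-d^\eps)$ times.

The cross product of two vectors of $M$ is divisible by $d_+$. So the successive minima of $M$ satisfy $\lambda_1\ge1$, $\lambda_1\lambda_2\ge d_+$ and $\lambda_1\lambda_2\lambda_3\ge d_+^2d_-$. The number of vectors is thus
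\[
\ll\rho d+\frac{(\rho d)^2}{d_+}+\frac{(\rho d)^3}{d_+^2d_-}\ll\rho(1+\rho)^2dd_-.
\]
Multiplying the two bounds and summing over dyadic $\rho\asymp k^{1/2}$ gives $O(d^{1+\eps}d_-^2)$. Since $dd_-^2=I^2/d$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:norm}
If $\Lambda$ has modulus $d$, then $\|\Theta_\Lambda\|^2\ll d^{1+\eps}$.
\end{lemma}

\begin{proof}
Put $N=4d^2$, and let $\gamma=\left(\begin{smallmatrix}\alpha&\beta\\c&\delta\end{smallmatrix}\right)\in SL_2(\Z)$ with $c>0$. Poisson summation on the cosets of $c\Lambda$ shows that, up to a constant of modulus one,
\[
(cz+\delta)^{-3/2}\theta_\Lambda(\gamma z)=\frac1{(2c)^{3/2}I}\sum_{x\in\Lambda^*}G(x)\,e\Big(\frac{|x|^2}{4}\Big(z+\frac\delta c\Big)\Big),
\]
where
\[
G(x)=\sum_{h\in\Lambda/c\Lambda}e\Big(\frac{\alpha|h|^2+h\cdot x}{c}\Big).
\]
Let $d'=d/(c,d)$. The lattice $\Lambda'=\Lambda+d'\Z^3$ has modulus $d'$; call its index $I'$. Squaring out gives
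\[
|G(x)|^2\le c^3\,\#\{h\in\Lambda/c\Lambda:2h\in c\Lambda^*\}\le8c^3\prod_{p\mid(c,d)}[\Lambda_p^*:\Lambda_p]=8c^3(I/I')^2.
\]
If $p\mid(c,d)$, we may translate $h$ by $c(d/p)w$ for any $w\in\Z^3$. This shows that $G(x)=0$ unless $x\in\Z_p^3$. So the expansion is supported on $x\in\Lambda'^*$, and its coefficients are $O(1/I')$.

By the triangle inequality it suffices to bound $\|\theta_\Lambda-\theta_{\widetilde\Lambda}\|$ for two lattices of modulus $d$ in the same genus. This difference is a cusp form, so the terms $x=0$ cancel. We sum over $\gamma\in\Gamma_0(N)\backslash SL_2(\Z)$ and integrate over $y\ge1/2$. Integer translations permute the cosets, so we may average $\operatorname{Re}z$ over $[0,N]$ and apply Parseval's identity. Each $d'\mid d$ arises from $O(N^{1+\eps}d'/d)$ cosets, and by Lemma \ref{lem:dual} each of them contributes $O(d^\eps/d')$. The total is $O(d^{1+\eps})$.
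\end{proof}

\subsection{Primes dividing $n$}
The bound \eqref{eq:hecke} does not remove high powers of primes dividing the level. For these we use a local identity.

\begin{lemma}\label{lem:local}
Let $p\mid n$ be odd, and let $\Lambda_p\subset\Z_p^3$ be defined by requiring some of the coordinates to be divisible by $p$. On the sphere $|x|^2=n$, the indicator of $\Lambda_p$ is a signed sum of $O(v_p(n))$ indicators of lattices $p^jM\subset\Z_p^3$ with $j\ge0$. In each term, either $M$ is isometric to $\Z_p^3$, or else $M=\Lambda_p$ has index $p$ and $v_p(n/p^{2j})\in\{1,2\}$.
\end{lemma}

\begin{proof}
We may assume $\Lambda_p\ne\Z_p^3$. Points of the sphere are isotropic modulo $p$. If the image of $\Lambda_p$ in $\mathbb F_p^3$ has no nonzero isotropic vector, we may therefore replace $\Lambda_p$ by $p\Z_p^3$.

Otherwise the image is a hyperbolic plane. Choose coordinates in which $|x|^2=y_1y_2+y_3^2$ and $\Lambda_p=\{p\mid y_3\}$. For $i=1,2$, the lattice $M_i=\{p^2\mid y_i,\ p\mid y_3\}$ is isometric to $p\Z_p^3$. If $p^3\mid n$, then on the sphere
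\[
1_{\Lambda_p}=1_{M_1}+1_{M_2}+1_{p\Z_p^3}-1_{p^2\Z_p^3}-1_{p\Lambda_p}.
\]
To check this, note that $v_p(y_1y_2)$ is $0$, $2$, or at least $3$ according as $v_p(y_3)$ is $0$, $1$, or at least $2$. The last term has the same form as the left side, with $n/p^2$ in place of $n$, and we iterate.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:level}}
Let $[d_1,d_2,d_3]=qd$. If a prime factor of $d$ divides all three $d_i$, then $r_3(n;\bd)=g(\bd)=0$. Otherwise we apply Lemma \ref{lem:local} at each $p\mid q$, and use again that $\Z^3$ is alone in its genus. By \eqref{eq:siegel}, the difference $r_3(n;\bd)-g(\bd)r_3(n)$ is a signed sum of $O(n^\eps)$ coefficients $a_\Lambda(n/f^2)$. Here $f^2\mid n$, and $\Lambda$ has modulus $q'd$ with $q'\mid q$ and $v_p(n/f^2)\in\{1,2\}$ for all $p\mid q'$.

Write $n/f^2=n_1h^2$, with $h$ maximal subject to $(h,q')=1$. Then $(h,2d)=1$, $q'\mid n_1$, $n_1^\flat=n^\flat$ and $n_1\le n^\flat q^2$. There are $O(n^\eps)$ possible pairs $(q',n_1)$, and $O(n^\eps)$ triples $\bd$ for each $d$. By \eqref{eq:hecke}, Lemma \ref{lem:norm} and Cauchy's inequality, the left side of \eqref{eq:level} is
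\[
\ll q^{1/2}n^{1/4+\eps}\max_{q',n_1}\Big(\sum_{\substack{d\le D\\(d,2n)=1}}\mu^2(d)\,d^2\,\Delta(4q'^2d^2;n_1)\Big)^{1/2}.
\]
Take $P=n^{1/14}$. If $n^\flat\ge P^2$, then Theorem \ref{thm:mean} bounds the inner sum by $n^{13/28+\eps}D^{1/2}$. If $n^\flat<P^2$, we use the trivial bound \eqref{eq:trivial} below, and the inner sum is $O(qP^{1+\eps}D^3)$. Both cases give \eqref{eq:level}.

\section{Reduction to Kloosterman fractions}\label{sec:initial}

We begin the proof of Theorem \ref{thm:mean}. By a dyadic subdivision, it suffices to treat the terms with $d\sim D$ and $d\le P$.

\subsection{Raising the level}
Let $\epsilon_\delta$ be $1$ or $i$ according as $\delta\equiv1$ or $3\pmod4$. For $4\mid c$ put
\[
K(n;c)=\sum_{\substack{\delta\bmod c\\(\delta,c)=1}}\epsilon_\delta^{3}\Big(\frac c\delta\Big)e\Big(\frac{n(\delta+\overline\delta)}c\Big).
\]
We have $K(n;c)\ll c^{1/2+\eps}(n,c)^{1/2}$, and the same holds with any odd power of $\epsilon_\delta$ (see \cite{Iw}).

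Fix a nonzero smooth $\psi\ge0$ supported in $[1,2]$. Let $\mathcal P_N$ be the Poincar\'e series of weight $3/2$ on $\Gamma_0(N)$, in the unitary normalization, formed from $\psi(ny)e(nx)$. By unfolding, its inner product with $y^{3/4}f$ is a positive constant times $n^{1/4}a_f(n)$. Bessel's inequality and a second unfolding give
\begin{equation}\label{eq:bessel}
n\,\Delta(N;n)\ll\|\mathcal P_N\|^2=n\int\psi(y)^2\frac{dy}{y^2}+\sum_{c\equiv0\,(N)}K(n;c)\,W\Big(\frac nc\Big),
\end{equation}
where
\[
W(Z)=\int_{\mathbb H}\psi(y)\,\psi\Big(\frac{Z^2y}{|z|^2}\Big)\Big(\frac z{|z|}\Big)^{-3/2}e\Big(-x-\frac{Z^2x}{|z|^2}\Big)\frac{dx\,dy}{y^2}.
\]
The function $W$ is supported on $Z\ge1$ and satisfies
\begin{equation}\label{eq:W}
W^{(j)}(Z)\ll_jZ^{1/2}.
\end{equation}
Indeed, for large $Z$ substitute $x=Zu$. Then $|u|\asymp1$ and the phase is $-Z(u+u/(u^2+y^2Z^{-2}))$, whose second derivative in $u$ has size $Z$. Differentiation in $Z$ introduces only bounded smooth factors, so the second derivative test gives \eqref{eq:W}. In particular, \eqref{eq:bessel} implies
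\begin{equation}\label{eq:trivial}
\Delta(N;n)\ll n^{1/2+\eps}.
\end{equation}

For $p\nmid N$, the inclusion $S(N)\subset S(Np)$ gives $\Delta(N;n)\le(p+1)\Delta(Np;n)$. Let $\cQ$ be the set of numbers $Q=pd^2$, where $d$ is as above and $p\in(P,2P]$ is a prime not dividing $n$. Set
\[
Q_0=PD^2,\qquad R=PD.
\]
Then $\cQ$ has $O(R)$ elements, all coprime to $2n$ and of size $Q_0$. Averaging over $p$ gives
\begin{equation}\label{eq:toK}
\sum_dd^2\Delta(4q^2d^2;n)\ll P^\eps D^2\Big(R+\frac{|\mathcal K|}n\Big),\qquad
\mathcal K=\sum_{Q\in\cQ}\ \sum_{c\equiv0\,(4q^2Q)}K(n;c)\,W\Big(\frac nc\Big).
\end{equation}

\subsection{Sali\'e sums}
Write $c=c_0c_1$ with $c_0\mid(2n)^\infty$ and $(c_1,2n)=1$. The congruence in \eqref{eq:toK} says that $4q^2\mid c_0$ and $Q\mid c_1$. There are $O(P^\eps)$ choices of $c_0\le n$, and we fix one. Twisted multiplicativity and the evaluation of Sali\'e sums (see \cite{Iw}) give
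\[
K(n;c)=c_1^{1/2}\Big(\frac{nc_0}{c_1}\Big)\eta(c_1)\sum_{\substack{\alpha\beta=c_1\\(\alpha,\beta)=1}}e\Big(2n\overline{c_0}\Big(\frac{\overline\alpha}\beta-\frac{\overline\beta}\alpha\Big)\Big).
\]
Here $\eta(c_1)$ is $\epsilon_{c_1}$ times a sum of the shape $K(n\overline{c_1};c_0)$, in which the odd power of $\epsilon_\delta$ depends on $c_1\bmod4$. Two applications of reciprocity give
\begin{equation}\label{eq:recip}
2n\overline{c_0}\Big(\frac{\overline\alpha}\beta-\frac{\overline\beta}\alpha\Big)\equiv\frac{4n\overline{c_0\alpha}}\beta+\frac{2n\overline{c_1}}{c_0}-\frac{2n}c\pmod1.
\end{equation}
We may also interchange $\alpha$ and $\beta$ on the right, provided that we change all three signs.

As a function of $c_1$, the product $\eta(c_1)e(\pm2n\overline{c_1}/c_0)$ has period $[4,c_0/(n,c_0)]$ and size $O(c_0^{1/2+\eps}(n,c_0)^{1/2})$. By Parseval's identity, it is a linear combination of Dirichlet characters modulo $c_0$ whose coefficients have absolute sum $O(c_0^{1+\eps})$.

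\subsection{Separation of variables}
Since $Q\mid\alpha\beta$ and $(\alpha,\beta)=1$, we can write uniquely $Q=uv$, $\alpha=ua$ and $\beta=vb$. Restrict to dyadic ranges $a\sim A$, $b\sim B$, $u\sim U$, $v\sim V$, so that $UV\asymp Q_0$. By the symmetry in \eqref{eq:recip}, we may assume that
\begin{equation}\label{eq:order}
BV\le AU.
\end{equation}
Define
\begin{equation}\label{eq:YZ}
Y=\frac n{ABUV},\qquad Z_0=\frac Y{c_0},\qquad\frac mt=\pm\frac{4n}{c_0}\ \text{ in lowest terms, with } t\ge1.
\end{equation}
The support of $W$ forces $Z_0\ge1$.

After a smooth cutoff to the present range, $c_1^{1/2}W(n/c)e(\mp2n/c)$ has $j$th derivative $O((nZ_0/Y)^{1/2}Z_0^j)$ with respect to $\log c_1$, by \eqref{eq:W}. By Mellin inversion, Cauchy's inequality and Plancherel's formula, it equals $\int\varpi(\tau)c_1^{i\tau}\,d\tau$ with
\[
\int|\varpi(\tau)|\Big(1+\frac{|\tau|}{Z_0}\Big)d\tau\ll\Big(\frac nY\Big)^{1/2}Z_0.
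\]
As $c_0Z_0=Y$, we arrive at
\begin{equation}\label{eq:toB}
\mathcal K\ll P^\eps\sup\frac{(nY)^{1/2}|\cB|}{1+|\tau|/Z_0},
\end{equation}
where the supremum is over all the parameters, and
\[
\cB=\sum_{\substack{u\sim U,\ v\sim V\\uv\in\cQ}}\ \sum_{\substack{a\sim A,\ b\sim B\\(ua,vb)=1}}\xi(uvab)\,(uvab)^{i\tau}\,e\Big(\frac{m\,\overline{tua}}{vb}\Big).
\]
Here $\xi$ is the product of $(\frac{nc_0}\cdot)$ with a character modulo $c_0$. It vanishes on integers not coprime to $2n$.

The next two sections are devoted to the following estimate.

\begin{proposition}\label{prop:B}
Under the hypotheses of Theorem \ref{thm:mean},
\[
\frac{Y^{1/2}|\cB|}{1+|\tau|/Z_0}\ll P^\eps\Big(n^{1/2}R^{5/2}+\frac{nR^{1/2}}{Q_0}+R\Big(\frac n{Q_0}\Big)^{3/4}\big(Q_0^{1/2}+n^{1/8}\big)\Big).
\]
\end{proposition}

Inserting this into \eqref{eq:toB} and \eqref{eq:toK}, we find that
\[
\sum_dd^2\Delta(4q^2d^2;n)\ll P^\eps\Big(P^{5/2}D^{9/2}+\frac{n^{1/2}D^{1/2}}{P^{1/2}}+n^{1/4}P^{3/4}D^{5/2}+n^{3/8}P^{1/4}D^{3/2}\Big).
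\]
Since $n\le P^{14}$ and $D\le P$, each term in the brackets is at most $P^{13/2}D^{1/2}$. Thus Theorem \ref{thm:mean} follows from Proposition \ref{prop:B}.

\section{Smooth sums of Kloosterman fractions}

In this section $r$ and $s$ are coprime positive integers and $N=rs$. All parameters, and the reciprocal of $X$, are bounded by a fixed power of $P$. We write $S(h,k;c)$ for the ordinary Kloosterman sum.

\begin{lemma}\label{lem:kuz}
Let $k\ne0$, let $(a_h)$ be supported on $h\asymp M$, and let $\phi$ be smooth and supported on $x\asymp X$, with $\phi^{(j)}\ll_jX^{-j}$. Then
\begin{multline*}
\sum_ha_h\sum_{\substack{c\equiv0\,(s)\\(c,r)=1}}\frac{S(h,k\overline r;c)}{c\sqrt r}\,\phi\Big(\frac{4\pi\sqrt{h|k|}}{c\sqrt r}\Big)\\
\ll P^\eps(1+X^{-1/2})(1+X)\Big(1+\frac MN\Big)^{1/2}\Big(1+\frac{|k|^{1/4}(k,N)^{1/4}}{N^{1/2}}\Big)\|a\|_2.
\end{multline*}
\end{lemma}

\begin{proof}
Up to a phase depending only on $h$, these are the Kloosterman sums of $\Gamma_0(N)$ at the cusps $1/s$ and $\infty$. We apply the Kuznetsov formula \cite[Theorem 1]{DI}. The Bessel transforms of $\phi$ are $O(P^\eps(1+X^{-1/2})/(1+X))$, where Selberg's bound $\lambda_1\ge3/16$ accounts for the exceptional spectrum. They decay rapidly once the spectral parameter or the weight exceeds $T=P^\eps(1+X)$. For these facts see \cite[Lemma 7.1]{DI} and \cite[Lemma 1]{BHM}.

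Now apply Cauchy's inequality to the Maass, holomorphic and Eisenstein parts. The spectral large sieve \cite[Theorem 2]{DI} bounds the mean square of the sum over $h$ by
\[
O\big(P^\eps(T^2+M/N)\|a\|_2^2\big).
\]
The mean square of the $k$th Fourier coefficient at $\infty$ is
\[
O\big(P^\eps T^2(1+|k|^{1/2}(k,N)^{1/2}/N)\big).
\]
This is the standard consequence of the Kuznetsov and Petersson formulas together with Weil's bound; a sharper form is in \cite[\S2]{To}. Multiplying these estimates proves the lemma.
\end{proof}

Fix a smooth $w\ge0$, supported in $[1/2,3]$ and at least $1$ on $[1,2]$. For $A,B\ge1$ define
\begin{equation}\label{eq:T}
\mathcal T=\sum_{(ra,sb)=1}w\Big(\frac aA\Big)w\Big(\frac bB\Big)e\Big(\frac{k\,\overline{ra}}{sb}\Big).
\end{equation}

\begin{lemma}\label{lem:T}
Suppose that $k=k_1k_2\ne0$ with $k_2\ge1$, $(k_2,k_1N)=1$ and $Bk_2\ll Ar$. Put $X=(|k|/ABN)^{1/2}$. Then
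\[
\mathcal T\ll P^\eps\Big(\frac{A(k,s)}s+(AB)^{1/2}(1+X^{-1/2})(1+X)\big(N^{1/2}+|k_1|^{1/4}(k_1,N)^{1/4}\big)\Big).
\]
\end{lemma}

\begin{proof}
Poisson summation in $a$ modulo $c=sb$ gives
\[
\mathcal T=\sum_{\substack{c\equiv0\,(s)\\(c,r)=1}}\frac Ac\,w\Big(\frac c{sB}\Big)\sum_h\widehat w\Big(\frac{hA}c\Big)S(h,k\overline r;c).
\]
For $h=0$ the Kloosterman sum is a Ramanujan sum, of size at most $(k,s)(k,b)$. This gives the first term of the bound.

For $h\ne0$ we use
\[
S(h,k_1k_2\overline r;c)=\sum_{j\mid(h,k_2,c)}j\,S\Big(\frac{hk_2}{j^2},k_1\overline r;\frac cj\Big).
\]
By twisted multiplicativity, it is enough to verify this when $c$ is a prime power. It is a change of variables if $(c,k_2)=1$. Otherwise $k_1$ is a unit modulo $c$, and it is Selberg's identity.

Replace $h$ and $c$ by $jh$ and $jc$. Since $(j,N)=1$, the nonzero frequencies contribute
\[
\sum_{j\mid k_2}\ \sum_{h\ne0}\ \sum_{\substack{c\equiv0\,(s)\\(c,r)=1}}\frac Ac\,w\Big(\frac{jc}{sB}\Big)\widehat w\Big(\frac{hA}c\Big)S\Big(\frac{hk_2}j,k_1\overline r;c\Big).
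\]
Put $H=sB/A$. We fix $j$ and the sign of $h$, and restrict to $|h|\sim H'$. Up to a negligible error, $H'\le P^\eps H/j$. Regard the weight as a function of $h$ and $4\pi\sqrt{|hk|/j}/(c\sqrt r)$, and separate these two variables by Mellin inversion in $|h|$.

Lemma \ref{lem:kuz} then applies, with $\pm k_1$ in place of $k$, with $X'=X(jH'/H)^{1/2}$ in place of $X$, and with
\[
M=H'k_2/j\le P^\eps Hk_2\ll P^\eps N,\qquad\|a\|_2\ll H'^{1/2}.
\]
The result must be multiplied by $A\sqrt r$. To finish, note that $X'\ll P^\eps X$, that $H'^{1/2}(1+X'^{-1/2})\ll P^\eps H^{1/2}(1+X^{-1/2})$, and that $A(rH)^{1/2}=(ABN)^{1/2}$.
\end{proof}

\section{Proof of Proposition \ref{prop:B}}\label{sec:bilinear}

There are $O(P^\eps R)$ pairs $(u,v)$ in $\cB$. We shall repeatedly use that $ABY\asymp n/Q_0$.

\subsection{Small denominators}
Suppose first that $BV^{1/2}<R/Y$. Then $c_0\le Y<R\le P^2\le n^\flat$, so some prime divides $n$ to an odd power and does not divide $c_0$. Hence $\xi$ is nonprincipal. Its modulus divides $4nc_0$, and is coprime to $vb$ in every nonzero term.

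Fix $u,v,b$. We pass to the primitive character inducing $\xi$ by M\"obius inversion, and complete the sum over $a$. Each complete sum is a Gauss sum times a Kloosterman sum modulo $vb$, with $(m,vb)=1$, and the zero frequency vanishes. By Weil's bound and partial summation, the sum over $a$ is $O(P^\eps(1+|\tau|)(nc_0VB)^{1/2})$. Therefore
\[
\frac{|\cB|}{1+|\tau|/Z_0}\ll P^\eps Rn^{1/2}Y(BV^{1/2})^{3/2}\ll P^\eps n^{1/2}R^{5/2}Y^{-1/2}.
\]
This is the first term of the proposition. From now on we assume that
\begin{equation}\label{eq:large}
BV^{1/2}\ge R/Y.
\end{equation}

\subsection{Cauchy's inequality}
It is convenient to arrange that every $u$ is coprime to every $v$. Color the primes red or blue, independently and with equal probability. Call a coprime pair $(u,v)$ \emph{compatible} if all prime factors of $u$ are red and all those of $v$ are blue. This event has probability $2^{-\omega(uv)}$. So $\cB$ is the expected value of the same sum restricted to compatible pairs and weighted by $2^{\omega(uv)}\ll P^\eps$. We may therefore fix a coloring. The pair $(u,v)$ is then determined by $Q=uv$.

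Apply Cauchy's inequality with $a$ and $b$ outside, retaining the condition $(ta,b)=1$, and insert the weights $w(a/A)w(b/B)$. For $Q=uv$ and $Q'=u'v'$, put
\[
G=(Q,Q'),\qquad r=t[u,u'],\qquad s=[v,v'],\qquad k'=\frac{Q'-Q}G,\qquad k=mk'.
\]
Then $(r,s)=1$ and $N=rs=t[Q,Q']$. The coprimality conditions combine to $(ra,sb)=1$, and
\[
\frac{m\,\overline{tua}}{vb}-\frac{m\,\overline{tu'a}}{v'b}\equiv\frac{k\,\overline{ra}}{sb}\pmod1.
\]
Writing $\mathcal T(Q,Q')$ for the corresponding sum \eqref{eq:T}, we obtain
\begin{equation}\label{eq:cauchy}
|\cB|^2\ll P^\eps AB\Big(RAB+\sum_{Q\ne Q'}|\mathcal T(Q,Q')|\Big).
\end{equation}

Let $\kappa$ be the largest divisor of $|k'|$ composed of primes dividing $mN$. We apply Lemma \ref{lem:T} with $k_2=|k'|/\kappa$ and $k_1=\pm m\kappa$. Since $k_2\ll UV/G$ and $r\ge U^2/G$, the hypothesis $Bk_2\ll Ar$ follows from \eqref{eq:order}. We record that $(m,N)=1$ and that $k'$ is coprime to $QQ'/G^2$.

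\subsection{The diagonal and the zero frequency}
The last two facts show that $(k,s)$ divides $(v,v')$. Hence $(k,s)/s\le(v,v')^2/V^2$.

A given $v'$ has the form $f^2$ or $p'f^2$, where $Q'=p'd'^2$ and $f\mid d'$. In either case it occurs for $O(R/V^{1/2})$ values of $Q'$. Also $\sum_{v'\sim V}(v,v')^2\ll P^\eps V^2$. So the first term in Lemma \ref{lem:T}, summed over $Q$ and $Q'$, is $O(P^\eps AR^2/V^{1/2})$. By \eqref{eq:large} this is $O(P^\eps RABY)$.

Together with the diagonal term in \eqref{eq:cauchy}, it contributes to $Y|\cB|^2$ an amount
\[
\ll P^\eps R(ABY)^2\ll P^\eps R(n/Q_0)^2.
\]
This gives the second term of the proposition.

\subsection{The nonzero frequencies}
By \eqref{eq:YZ},
\[
X^2=\frac{4n}{c_0}\,\frac{|Q-Q'|}{ABQQ'}\asymp Z_0\frac{|Q-Q'|}{Q_0}.
\]
Thus $1+X\ll Z_0^{1/2}$ and $1+X^{-1/2}\ll(Q_0/|Q-Q'|)^{1/4}$. Moreover $N\ll c_0Q_0^2$ and $(k_1,N)\le t(\kappa,G)$, so that $|k_1|(k_1,N)\le4nc_0\,\kappa(\kappa,G)$. The second term in Lemma \ref{lem:T} is therefore
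\begin{equation}\label{eq:second}
\ll P^\eps(ABY)^{1/2}\big(Q_0+n^{1/4}\big)\,\Xi(Q,Q'),\qquad\text{where}\quad\Xi(Q,Q')=\Big(\frac{Q_0\,\kappa\,(\kappa,G)}{|Q-Q'|}\Big)^{1/4}.
\end{equation}

\begin{lemma}\label{lem:Xi}
We have $\sum_{Q\ne Q'}\Xi(Q,Q')\ll P^\eps R^2$.
\end{lemma}

\begin{proof}
Since $\kappa G\le|Q-Q'|$, every term is at most $Q_0^{1/4}\le P$. Fix $Q=pd^2$ and $d'$. It suffices to show that the sum over $p'\ne p$ is $O(P^{1+\eps})$.

For these terms $G=(d,d')^2$ does not depend on $p'$, and $\kappa\mid(2nG)^\infty$ takes $O(P^\eps)$ values. Fix $\kappa$. It divides $p'(d'^2/G)-Q/G$ and is coprime to $d'^2/G$, so $p'$ lies in a single class modulo $\kappa$. The numbers $Q'-Q$ then lie in a progression with difference $\kappa d'^2\ge\kappa D^2$. The two terms nearest to zero contribute $O(P)$. The others occur only if $\kappa\le P$, and contribute
\[
\ll\sum_{1\le j\ll P/\kappa}\Big(\frac{P\kappa}j\Big)^{1/4}\ll P.\qedhere
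\]
\end{proof}

By \eqref{eq:cauchy}, \eqref{eq:second} and Lemma \ref{lem:Xi}, the nonzero frequencies contribute to $Y|\cB|^2$ an amount
\[
\ll P^\eps R^2(ABY)^{3/2}\big(Q_0+n^{1/4}\big)\ll P^\eps R^2(n/Q_0)^{3/2}\big(Q_0+n^{1/4}\big).
\]
This gives the last term of Proposition \ref{prop:B}. The proofs of Theorems \ref{thm:mean} and \ref{thm:level} are complete.

\section{Almost primes and smooth numbers}\label{sec:sieve}

For odd square-free $d$, abbreviate $g(d)=g(1,1,d)$. If $p\nmid2n$, counting points modulo $p$ gives
\begin{equation}\label{eq:g}
g(p)=\frac{p-(\frac{-1}p)}{p^2+p(\frac{-n}p)}=\frac1p+O\Big(\frac1{p^2}\Big),\qquad g(p)\le\frac23.
\end{equation}
If $p\mid n$ is odd, there are $p^2-1$ nonzero points on the sphere modulo $p$. They all lift, and at most $2(p-1)$ of them have $x_3=0$. The imprimitive points have local density $O(1/p)$. Hence $g(p)\ll1/p$ and $1-g(p)\gg1$ in this case too. Finally, the divisor bound gives, for every $k\ge1$,
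\begin{equation}\label{eq:crude}
\#\{x:|x|^2=n,\ k\mid x_3,\ x_3\ne0\}\ll n^{1/2+\eps}/k,
\end{equation}
and only $O(n^\eps)$ points of the sphere have a vanishing coordinate.

\subsection{Proof of Theorem \ref{thm:P8}}
Consider the points of the sphere for which $x_3$ is divisible by no odd prime factor of $n$. For large admissible $n$ this excludes $x_3=0$. Let $\mathcal A$ be the multiset of odd parts of these $|x_3|$, and put
\[
\mathcal X=r_3(n)\prod_{p\mid n,\ p>2}(1-g(p))=n^{1/2+o(1)}.
\]
For square-free $d$ coprime to $2n$, the number of multiples of $d$ in $\mathcal A$ is
\[
|\mathcal A_d|=\sum_{q\mid n,\ q\text{ odd}}\mu(q)\,r_3(n;(1,1,qd)).
\]
Take $\delta=1/300$ and $D=n^{1/14-\delta}$. We use Theorem \ref{thm:level} for $q\le n^{\delta/8}$. For larger $q$ we use \eqref{eq:crude} and $g(qd)\ll n^\eps/(qd)$. This yields
\[
\sum_{d\le D,\ (d,2n)=1}\mu^2(d)\,3^{\omega(d)}\big||\mathcal A_d|-g(d)\mathcal X\big|\ll n^{1/2-\delta/8+\eps}.
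\]
By \eqref{eq:g}, uniformly for $2\le z_1\le z_2$,
\[
-O(\log\log n)\le\sum_{z_1\le p<z_2,\ p\nmid2n}g(p)\log p-\log\frac{z_2}{z_1}\le O(1).
\]

These are the hypotheses of Richert's weighted linear sieve (see \cite[Theorem 9.1 and the proof of Theorem 9.3]{HR}). Its conclusion is as follows. Put $\Lambda_r=r+1-\log(4/(1+3^{-r}))/\log3$, and suppose that all elements of $\mathcal A$ are at most $D^\lambda$ for some fixed $\lambda<\Lambda_r$. Then $\gg\mathcal X/\log n$ of them have no prime factor below $D^{1/4}$ and at most $r$ distinct prime factors.

We have $\Lambda_8>7.7$ and $n^{1/2}<D^{7.5}$, so we may take $r=8$. By \eqref{eq:crude}, only $O(n^{1/2+\eps}D^{-1/4})$ elements are divisible by the square of a prime $p\ge D^{1/4}$. Discarding them proves the theorem.

\subsection{Proof of Theorem \ref{thm:smooth}}
Fix a small $\delta>0$ and put $y=n^{1/42-\delta}$. Sum $r_3(n;(p_1,p_2,p_3))$ over triples of distinct primes $p_i\sim y$ not dividing $n$. By \eqref{eq:g} and Theorem \ref{thm:level} with $q=1$ and $D=8y^3$, the main terms total $\gg r_3(n)/(\log n)^3$, and the errors total $O(n^{1/2-3\delta/4+\eps})$. The points with a vanishing coordinate contribute $O(n^\eps y^3)$.

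Hence for large $n$ there is a point with $x_1x_2x_3\ne0$ and $p_i\mid x_i$ for some such triple. Every prime factor of $x_i$ is at most $\max(2y,n^{1/2}/y)=n^{10/21+\delta}$, as required.

\end{document}
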